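\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\eps}{\epsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\Oi}{O(h^\infty)}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Limit measures of the first eigenfunction:\\ selection to all orders and failure of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the limit measures of the first eigenfunction of $L_\eps=\eps\Delta_g+b+c$ on a closed manifold, where $b$ is zero or a Morse--Smale field. We show that they lie in an explicit simplex, determined by the Taylor series of the data along the wells, and that a generic flat perturbation of $c$ makes every point of this simplex a limit. When $b=0$, every nonempty compact connected subset of a simplex is the exact set of limits for some smooth data. This disproves the uniqueness conjecture of Holcman and Kupka. For Morse--Smale fields, uniqueness fails even for trigonometric polynomials on a flat torus, in every dimension $m\ge2$.
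\end{abstract}

\tableofcontents

\section{Introduction}

Let $(V,g)$ be a closed connected Riemannian manifold of dimension $m\ge2$, with Laplacian $\Delta_g\geq0$. Given a smooth vector field $b$, viewed as a derivation, and a smooth function $c$, let $\lambda_\eps$ and $u_\eps>0$ be the first eigenvalue and eigenfunction of
\[
L_\eps=\eps\Delta_g+b+c .
\]
For hyperbolic fields, Kifer \cite{Kifer} identified the limit of $\lambda_\eps$ with a topological pressure; see \cite{LLZ} for more general planar fields. Holcman and Kupka \cite{HK} considered the probability measures
\[
\mu_\eps=\frac{e^{-\LL/\eps}u_\eps^2\,dvol_g}{\int_V e^{-\LL/\eps}u_\eps^2\,dvol_g},
\]
where $\LL$ is a Lyapunov function of $b$, and $\LL=0$ if $b=0$. Let $\MM$ be the set of their weak limit points as $\eps\to0$. It is nonempty and compact, and it is connected because $\mu_\eps$ is continuous in $\eps$.

In \cite{HK} it is shown that for a Morse--Smale field the limits are carried by the recurrent set. For a gradient they are carried by the points where the pressure is attained, and for $b=0$ by the minima of $c$ with least harmonic energy. The note \cite{HK2} announces, under orthogonality assumptions, that the pressure also selects among cycles. None of these results determines the weights of the components. In \cite{HK} the weights are conjectured to be unique, and it is asked whether arbitrary weights can be reached along subsequences. For fields with cycles, uniqueness is stated as an open problem in \cite{HK2}.

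When $b=0$, expansions to all orders go back to Simon \cite{Si1} and to Helffer and Sj\"ostrand \cite{HS}, and the sensitivity of the weights to small perturbations is classical \cite{JMS,Si4}. The related limit of $\eps\log u_\eps$ is known to exist when a single well is selected at first order \cite{AIPS}. The closest negative result is due to Liu, Tran and Yu \cite{LTY}; see \cite{MNT} for an account and a variant. They show that this vanishing viscosity limit can fail to exist on the circle. Their potential has finite smoothness, and the oscillation is written into its quartic terms at the wells.

\medskip
\noindent\textbf{The results of this paper are the following.}
\begin{itemize}
\item Theorem \ref{sel} gives the eigenfunction up to $O(\eps^\infty)$, for points and cycles alike, apart from one scalar per well. It places $\MM$ in a simplex $\Sigma$ whose vertices are selected by a complete formal series. The pressure is the first term of that series.
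\item Theorem \ref{gen} shows that this is the best bound obtainable from the jets of the data: $\MM=\Sigma$ after a generic flat perturbation of $c$.
\item Theorem \ref{cont} shows that, for $b=0$, compactness and connectedness are the only constraints on $\MM$ inside the simplex.
\item Theorem \ref{ana} shows that analyticity does not restore uniqueness for Morse--Smale fields. For example, $\mu_\eps$ oscillates periodically in $\log\eps$ for
\[
\eps\Delta+\partial_\theta-\sin x\cos x\,\partial_x+1+\sin x\cos^2x\,(\sin\theta+\sin x\cos\theta)
\]
on the flat $2$-torus. In dimension $m\ge3$ the whole mass can alternate between two cycles.
\end{itemize}

\noindent\textbf{Remarks.} We use the WKB construction and the interaction matrix of \cite{HS}, and the gauge transformation and blow-up of \cite{HK}. Oscillating Laplace integrals with degenerate phases appear in \cite{ER}, and connected limit sets are realized for lattice Gibbs measures in \cite{GST}. The mechanism behind Theorem \ref{ana} is the cycling of exit laws found by Day \cite{Day}; see also \cite{BG}. Our contribution there is to make cycling act on the total weights of the wells, through an exact flux identity. We do not settle the case of analytic data with $b=0$; see Section \ref{final}.

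\subsection{Notations}

The letters $C,\eta$ denote positive constants independent of the small parameter, and $A\asymp B$ means $A/C\le B\le CA$. A function is \emph{flat} on a set if all its derivatives, including that of order zero, vanish there. We write $e^{sY}$ for the flow of a field $Y$, and $d_Z$ for the distance to a set $Z$.

\subsection{The gauge transformation}

We treat two cases.

\textbf{(P)} Here $b=0$, and the set $Z$ of global minima of $c$ consists of nondegenerate points. Put $h=\sqrt\eps$, $\Psi=c-\min c$, $\Omega=0$ and $q=0$.

\textbf{(MS)} Here $b$ is Morse--Smale with recurrent set $Z$. The function $\LL$ is \emph{admissible}, meaning that $d\LL=0$ on $Z$ and
\[
\Psi:=\tfrac12b\LL-\tfrac14|\nabla\LL|^2\asymp d_Z^2 .
\]
These are the nondegenerate special Lyapunov functions of \cite{HK}. Small multiples of the energy functions of \cite{Meyer}, taken to increase along $b$, are admissible. So is $\LL=\phi$ when $b=\nabla\phi$. Put $h=\eps$, $\Omega=b-\nabla\LL$ and $q=c+\frac12\Delta_g\LL$.

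In both cases $v_h=e^{-\LL/2\eps}u_\eps$ is the first eigenfunction of
\begin{equation}\label{H}
H_h=h\Delta_g+\Omega+h^{-1}\Psi+q .
\end{equation}
Moreover $\Psi\asymp d_Z^2$, and each component $K_1,\dots,K_N$ of $Z$ is a zero or a periodic orbit of $\Omega$. We call the $K_j$ the \emph{wells}. Only these properties are used in Section \ref{s2}, apart from formula \eqref{E0} and Theorem \ref{gen}. The formal adjoint $H_h^*$ has them too. In Theorem \ref{sel} and Proposition \ref{apriori} we also allow $V$ to have a smooth boundary disjoint from $Z$, with the Dirichlet condition.

\section{Selection to all orders}\label{s2}

\subsection{Local solutions}

\begin{lem}\label{wkb}
Near each well there are smooth functions $S_j\asymp d_Z^2$ and $a_j\sim\sum_n a_{j,n}h^n$, with $\max_{K_j}a_{j,0}=0$, and there is a number $E_j\sim\sum_nE_{j,n}h^n$, such that $w_j=e^{-S_j/h+a_j}$ satisfies
\[
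H_hw_j=(E_j+\Oi)w_j\quad\text{on }U_j=\{S_j<\delta\}.
\]
The $E_{j,n}$ depend only on the jets of the data along $K_j$, and they are the same for $H_h^*$. In case (MS), if $\kappa_i$ are the normal Lyapunov exponents of $b$ at $K_j$ and $\bar c$ is the time average of $c$ on $K_j$, then
\begin{equation}\label{E0}
E_{j,0}=\bar c+\sum_{\kappa_i<0}|\kappa_i| .
\end{equation}
\end{lem}

\begin{proof}
We drop the index $j$. The set $K\times\{0\}$ is an orbit of energy zero of the Hamiltonian $|p|^2+p(\Omega)-\Psi$. Let $\xi$ be normal coordinates and $\zeta$ the dual momenta. On the zero energy level, the momentum along a cycle is of second order in $(\xi,\zeta)$. The linearized normal equations are therefore
\[
\dot\xi=B\xi+2\zeta,\qquad\dot\zeta=-B^T\zeta+Q\xi,
\]
where $Q>0$ is the normal Hessian of $\Psi$. They give $\frac d{dt}(\xi\cdot\zeta)=2|\zeta|^2+Q\xi\cdot\xi>0$. Hence the orbit is hyperbolic, and $\xi\cdot\zeta>0$ on its unstable space. Its local unstable manifold is thus a Lagrangian graph $p=dS$, with
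\[
S\asymp d_Z^2,\qquad|\nabla S|^2+\Omega S=\Psi .
\]
Put $Y=\Omega+2\nabla S$. Then $YS=\Psi+|\nabla S|^2\asymp S$, so $K$ is a hyperbolic repeller of $Y$. Also
\[
e^{S/h}H_he^{-S/h}=h\Delta_g+Y+q-\Delta_gS .
\]
We must therefore solve
\[
Ya_0=E_0-q+\Delta_gS,\qquad
Ya_n=E_n-\Delta_ga_{n-1}+\sum_{k+l=n-1}\langle\nabla a_k,\nabla a_l\rangle .
\]
Choose $E_n$ so that the right side has zero time average on $K$, and solve on $K$. This reduces the equation to $Ya=F$ with $F|_K=0$, which has the smooth solution $\int_0^\infty F\circ e^{-sY}ds$. Borel summation gives $a$ and $E$.

Let $w^*$ be the corresponding function for $H_h^*$, and let $\chi\in C_c^\infty(U)$ equal $1$ near $K$. Pairing the equation for $w$ with $\chi w^*$ shows that the two series agree. The same pairing applies to two operators with the same jets along $K$.

In case (MS), the graph of $d\LL/2$ is an invariant Lagrangian manifold on which the flow is that of $b$. So the Hamiltonian exponents are $\pm\kappa_i$, and those of $Y$ are $|\kappa_i|$. Averaging the identity $q-\Delta_gS=c+\frac12(\operatorname{div}Y-\operatorname{div}b)$ gives \eqref{E0}.
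\end{proof}

The last paragraph also shows that $S_j=\LL/2+\text{const}$ and $Y=b$ when $K_j$ is a repeller of $b$.

\subsection{Main theorem}

Fix cutoffs $\chi_j$ and adjoint solutions $w_j^*$ as above. Let $J$ be the set of $j$ for which $(E_{j,0},E_{j,1},\dots)$ is lexicographically smallest. Let $k_j$ be the codimension of $K_j$. Define $\omega_j>0$ and a probability measure $\nu_j$ on $K_j$ by
\[
\omega_j\nu_j=\pi^{k_j/2}e^{2a_{j,0}}(\det S_j'')^{-1/2}\,d\sigma_j ,
\]
where $S_j''$ is the normal Hessian and $d\sigma_j$ is arc length or a Dirac mass. Let $\Sigma$ be the convex hull of the $\nu_j$, $j\in J$.

\begin{theorem}[Selection]\label{sel}
Normalize $\max v_h=1$. The first eigenvalue of $H_h$ is $E_j+\Oi$ for $j\in J$. There are $\alpha_j(h)\ge0$, with $\max_j\alpha_j\to1$, such that uniformly on $V$
\[
v_h=\sum_{j\in J}\alpha_j\chi_jw_j+\Oi .
\]
Consequently $\mu_\eps-\sum_{j\in J}\gamma_j\nu_j\to0$, where the $\gamma_j$ have sum $1$ and are proportional to $\alpha_j^2\omega_jh^{k_j/2}$. In particular $\MM\subset\Sigma$.
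\end{theorem}

\begin{theorem}[Optimality]\label{gen}
In case (P) or (MS), let $\mathcal F$ be the Fr\'echet space of smooth functions flat on $Z$. For $W$ in an open neighborhood $\mathcal U$ of $0$ in $\mathcal F$, replacing $c$ by $c+W$ does not change $\Sigma$. For a residual set of $W\in\mathcal U$ one has $\MM=\Sigma$. Thus $\mu_\eps$ converges for every $W\in\mathcal U$ if and only if $J$ has one element.
\end{theorem}

\subsection{Auxiliary proposition}

Let $T_j=\{d_{K_j}\le R\sqrt h\}$, where $R$ is a large constant. On $T_j$ we have $w_j\asymp w_j^*\asymp1$.

\begin{prop}\label{apriori}
Let $0\le f\le1$ be smooth, possibly depending on $h$. Let $(\lambda,v)$ be the first eigenpair of $H_h-f$, with $\max v=1$. The following hold uniformly in $f$.
\begin{enumerate}
\item[(a)] $\min q-1\le\lambda\le E_j+\Oi$ for every $j$.
\item[(b)] Outside $\bigcup T_j$ we have $\Psi/h+q-f-\lambda\ge1$. The maximum of $v$ lies in $\bigcup T_j$, and $v\le Ce^{-\eta\Psi/h}$.
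\item[(c)] $|\nabla v|\le C/h$ near $Z$. Hence $\int_{T_j}v\ge\eta h^m(\max_{T_j}v)^{m+1}$.
\item[(d)] $(E_j-\lambda)\int\chi_jvw_j^*=\int f\chi_jvw_j^*+\Oi$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) For the lower bound, evaluate the equation at a maximum of $v$. For the upper bound write $H_hw_j=(E_j+r)w_j$, and put $k=e^{-\delta/2h}$ and $t=\sup|r|+Ck$. Then
\[
(H_h-E_j-t)(w_j-k)=(r-t)w_j-k(\Psi/h+q-E_j-t)\le0,
\]
because $w_j\ge\eta$ wherever the last bracket is negative. Since $w_j-k<0$ near $\partial U_j$, the quotient $(w_j-k)/v$ has a positive interior maximum. At that point we get $\lambda\le E_j+t$.

(b) The first two claims follow from (a) and the maximum principle. As $\Omega$ is tangent to $Z$, we have $|\Omega\Psi|+|\nabla\Psi|^2\le C\Psi$. So for small $\eta$ and large $R$, the function $e^{-\eta\Psi/h}$ is a positive supersolution outside $\bigcup T_j$.

(c) Apply interior elliptic estimates on balls of radius $h$.

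(d) Pair the equation with $\chi_jw_j^*$. The terms containing derivatives of $\chi_j$ are exponentially small.
\end{proof}

\subsection{Proof of the main theorem}

Take $f=0$. If the maximum of $v$ lies in $T_j$, then (c) and (d) give $\lambda=E_j+\Oi$. With (a), this proves the assertion on the eigenvalue. If $j\notin J$, then $E_j-\lambda\ge\eta h^n$ for some $n$, so (d) and (c) give $v=\Oi$ on $T_j$.

Let $j\in J$, and put $\rho=v/w_j$ and $F=\sqrt{vw_j}$. Direct computation gives
\[
H_hF=\Big(\frac{\lambda+E_j}2+\Oi+\frac h4|\nabla\log\rho|^2\Big)F .
\]
Since $F$ is bounded, we may pair this with $\chi_jw_j^*$ as in (d). We obtain
\[
\int\chi_j|\nabla\log\rho|^2Fw_j^*=\Oi .
\]
On $T_j$ we have $\rho\le C$, so $\int_{T_j}|\nabla\rho|^2=\Oi$. The Poincar\'e constant of $T_j$ is bounded, and $|\nabla\rho|\le C/h$ there. Hence $\rho=\alpha_j+\Oi$ uniformly on $T_j$, where $\alpha_j$ is the mean of $\rho$.

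The function $e=v-\sum_{j\in J}\alpha_j\chi_jw_j$ is now $\Oi$ on all the $T_j$. It vanishes on $\partial V$ and satisfies $(H_h-\lambda)e=\Oi$. By (b) and the maximum principle, $e=\Oi$ on $V$. Since $\max\chi_jw_j\to1$, we get $\max\alpha_j\to1$. Laplace's method gives the remaining statements. \qed

\subsection{The set of limit measures: proof of Theorem \ref{gen}}

Choose $\mathcal U$ small enough that the hypotheses persist. The $E_{j,n}$ and $\nu_j$ are determined by jets, so $\Sigma$ is unchanged. Assume $|J|\ge2$, and let $\mathcal S$ be the standard simplex in $\RR^J$. Put
\[
p_j=\int_{U_j}v_h^2\Big/\sum_{i\in J}\int_{U_i}v_h^2,\qquad j\in J,
\]
with the $U_j$ fixed. For $\gamma$ in the interior of $\mathcal S$ and $h_0>0$, consider the set of $W\in\mathcal U$ such that $|p-\gamma|<h_0$ for some $h<h_0$. It is open. By Baire's theorem and Theorem \ref{sel}, it suffices to show that it is dense.

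Fix $W\in\mathcal U$ and absorb it into $c$. Choose $0\le\zeta_j\le1$, supported in $U_j$, vanishing near $K_j$, equal to $1$ on $T_j\cap\{d_Z\ge h^3\}$, and with $\|\zeta_j\|_{C^k}=O(h^{-3k})$. Fix a large integer $n$. For $s\in\mathcal S$ put
\[
f_s=h^n\sum_{j\in J}s_j\zeta_j,
\]
and let $(\lambda^s,v^s)$ be the first eigenpair of $H_h-f_s$. This amounts to adding $-hf_s$ to $c$ in case (P), and $-f_s$ in case (MS). The added function lies in $\mathcal F$ and tends to $0$ in $C^k$ if $n>3k$.

Choose $j$ with $s_j\ge1/|J|$. Let $(\lambda',v')$ be the first Dirichlet eigenpair of $H_h-f_s$ on $U_j$, and apply Proposition \ref{apriori} on that domain. The maximum of $v'$ lies in $T_j$. The set $\{d_Z\le h^3\}$ has volume $o(h^m)$, so (c) and (d) give $E_j-\lambda'\ge\eta h^{n+m}$. By domain monotonicity $\lambda^s\le\lambda'$. Therefore
\[
E_i-\lambda^s\ge\eta h^{n+m}\quad\text{for every well }K_i,
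\]
after decreasing $\eta$.

If $i\notin J$ or $s_i=0$, then (d) and (c) give $v^s=\Oi$ on $T_i$, and (b) extends this to $U_i$. Consequently the maximum of $v^s$ lies in a tube with index in $J$, and $p_i(s)=\Oi$ uniformly on the face $s_i=0$.

For small $h$ we thus have $p_i(s)<\gamma_i$ on that face. The straight homotopy from the continuous map $s\mapsto p(s)$ to the identity then avoids $\gamma$ on $\partial\mathcal S$. By degree theory, $p(s)=\gamma$ for some $s$. This proves density. \qed

\section{The case with no vector field}

\begin{theorem}[All limit sets]\label{cont}
Let $V$ be any closed connected manifold of dimension $m\ge2$. A subset $\mathcal C$ of the standard simplex of $\RR^N$ is nonempty, compact and connected if and only if there are a smooth metric and a smooth $c$, with exactly $N$ global minima $P_1,\dots,P_N$, all nondegenerate, such that for $b=0$
\[
\MM=\Big\{\sum_j\gamma_j\delta_{P_j}:\gamma\in\mathcal C\Big\}.
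\]
The germs of $(g,c)$ at the $P_j$ can be taken isometric.
\end{theorem}

Only the construction needs proof. We join identical wells by thin passages and prescribe the tunnelling rate through each passage.

\subsection{The model well}

Consider the graph with vertices $1,\dots,N$, edges $\{i,i+1\}$, and a loop at each vertex. For each edge $e$, including the loops, choose two closed caps $D_e,D_e'\subset S^{m-1}$ and an isometry $\sigma_e:D_e\to D_e'$. All caps are disjoint. Let $\varphi\ge0$ be a smooth, $C^2$-small function on $S^{m-1}$. We require that $\varphi$ vanish exactly at the centres of the caps, be flat there, and satisfy $\varphi\circ\sigma_e=\varphi$ on $D_e$.

Give $\RR^m$ a rotationally symmetric metric which, in polar coordinates $(r,\vartheta)$, is Euclidean near $0$ and equals $dr^2+d\vartheta^2$ for $r\ge1$. Let $S_0(r)$ equal $r^2/2$ near $0$ and $r$ for $r\ge1$, with $S_0'>0$ for $r>0$. By characteristics, solve $|\nabla S_1|=1$ on $1\le r\le4$ with $S_1=3+\varphi$ on $r=3$ and $S_1$ close to $r$ in $C^1$. Interpolate to obtain $S$ with
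\[
S=S_0\ \ (r\le1),\qquad S=S_1\ \ (r\ge2),\qquad\partial_rS\ge\tfrac12\ \ (r\ge1).
\]
Put $c=|\nabla S|^2$. Then $c=r^2$ near $0$ and $c=1$ for $r\ge2$.

Let $(E,w)$ be the first Dirichlet eigenpair of $H_h=h\Delta_g+c/h$ on $\{S<7/2\}$. The transport equations of Lemma \ref{wkb} are solvable on this whole set. We claim that, with a suitable normalization,
\begin{equation}\label{glob}
e^{S/h}w=e^a+\Oi\quad\text{in }C^1(\{S\le3.4\}).
\end{equation}
By Theorem \ref{sel}, the difference is $\Oi$ on $\{S\le Rh\}$ for every fixed $R$. The operator $Q=h\Delta_g+2\nabla S-\Delta_gS-E$ maps the difference to $\Oi$. If we take first $M$ and then $R$ large, then on $\{S\ge Rh\}$
\[
Q(S/h)^M\ge(S/h)^M,\qquad Qe^{(S-7/2)/h}\ge0 .
\]
So the difference is bounded by $\Oi(S/h)^M+Ce^{(S-7/2)/h}$. Elliptic estimates now give \eqref{glob}.

Along the rays through the centres of the caps, $S-S_0$ is flat. Hence $a_0$ has the same value at all the centres on $r=3$. From now on we normalize $w$ in $L^2$.

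\subsection{The interaction matrix}

Choose a small $\delta>0$ such that $S>3+\delta$ whenever $r\ge3-\delta$ and $\vartheta$ is outside the open caps. Let
\[
\mathcal B=\{r<3-\delta\}\cup\{r<3+\delta,\ \vartheta\text{ in an open cap}\}.
\]
It contains $\{S\le3+\delta/4\}$. Take $N$ copies of $\mathcal B$. For each edge $e$ from $i$ to $j$, glue the arm over $D_e$ in copy $i$ to the arm over $D'_e$ in copy $j$ by
\[
(r,\vartheta)\mapsto(6-r,\sigma_e\vartheta),\qquad|r-3|<\delta .
\]
The gluing preserves $g$ and $c$. Choose the $\sigma_e$ to respect orientations and, if $m=2$, choose the two caps of each loop adjacent. The result is a thickened planar graph, which embeds in a ball of $V$. Keep $g$ and $c$ near the images of $\{S\le3+\delta/4\}$, and extend them to $V$ with $c>0$ away from the centres $P_j$ of the copies.

Let $\chi$ equal $1$ for $S\le3+\delta/8$ and $0$ for $S\ge3+\delta/4$. Let $\psi_j$ be the push-forward of $\chi w$ from copy $j$, obtained by summing over preimages. The Gram matrix of the $\psi_j$ is $I+O(e^{-\eta/h})$, and $\|(H_h-E)\psi_j\|=O(e^{-(3+\eta)/h})$. Call a term \emph{negligible} if it is $O(e^{-(6+\eta)/h})$.

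By the harmonic approximation \cite{Si1}, exactly $N$ eigenvalues of $H_h$ tend to $m$, and the others are at least $m+2-o(1)$. Let $\Pi$ be the projection on the first $N$ eigenfunctions. Then $\|\psi_j-\Pi\psi_j\|=O(e^{-(3+\eta)/h})$. So the matrix of the form $H_h-E$ in the basis $\Pi\psi_j$ is, up to negligible terms,
\[
A_{ij}=\langle(H_h-E)\psi_i,\psi_j\rangle .
\]

The integral of $\chi w\,(H_h-E)(\chi w)$ over $\mathcal B$ is negligible. On an overlap, let $\tilde w$ and $\tilde\chi$ be the functions coming from the other arm. The overlap contributes $\int\tilde\chi\tilde w\,(H_h-E)(\chi w)$, where $\tilde\chi$ may be replaced by $1$ with negligible error. Green's formula turns this into a flux through $r=3-\delta$, in which $\chi$ may likewise be replaced by $1$. The field $w\nabla\tilde w-\tilde w\nabla w$ is divergence free and its lateral flux is negligible, so we can move the section to $r=3$. By \eqref{glob}, the contribution is
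\begin{equation}\label{door}
-h\int_{D_e}(w\partial_r\tilde w-\tilde w\partial_rw)\,d\vartheta
=-\kappa_h\int_{D_e}e^{-2\varphi/h}\big(1+O(h+|\vartheta|)\big)\,d\vartheta .
\end{equation}
Here $|\vartheta|$ is the distance to the centre, and $\kappa_h\asymp h^{-m/2}e^{-6/h}$ is independent of $e$. A loop contributes twice to its diagonal entry.

\subsection{End of the proof of Theorem \ref{cont}}

Since $\mathcal C$ is compact and connected, it is the accumulation set of a smooth path $\gamma(\tau)$, $\tau\to\infty$, in the open simplex. To obtain such a path, concatenate finer and finer chains through $\mathcal C$ and push them slightly inward. Put $x_i=\sqrt{\gamma_i}$, $x_0=x_{N+1}=0$ and $\Lambda=3\sum_{i=1}^N1/x_i$. Define a symmetric tridiagonal matrix $M(\tau)$ by
\[
M_{i,i+1}=1,\qquad M_{ii}=\Lambda-\frac{x_{i-1}+x_{i+1}}{x_i}>0 .
\]
Then
\[
\langle(\Lambda-M)y,y\rangle=\sum_{i<N}x_ix_{i+1}\Big(\frac{y_i}{x_i}-\frac{y_{i+1}}{x_{i+1}}\Big)^2 .
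\]
Thus $x$ is the top eigenvector of $M$, with spectral gap at least $\eta\min x_i^2$.

Put $p_e=1$ for the edges $\{i,i+1\}$ and $p_e=M_{ii}/2$ for the loops. Traverse the path so slowly that $(\tau\partial_\tau)^k\log p_e$ and $(\tau\partial_\tau)^k\log x_i$ tend to $0$ for every $k\ge1$. Then $p_e$, $x_i$ and $\|M\|$ are $\tau^{o(1)}$, and the gap is at least $\tau^{-o(1)}$.

Near the centre of $D_e$, define a radial $\varphi$ by
\[
\operatorname{vol}\{\vartheta\in D_e:2\varphi\le e^{-\tau}\}=p_e(\tau)/\tau\qquad(\tau\text{ large}).
\]
The right side is strictly decreasing. Its inverse function is $v^{-1+o(1)}$, with derivatives bounded by powers of $1/v$. So $\varphi$ is smooth and flat at the centre. These germs extend to a function $\varphi$ with all the properties required above.

Now let $\tau=\log(1/h)$. Splitting the following integral at $|\log s|=\sqrt\tau$ gives
\[
\int_{D_e}e^{-2\varphi/h}=\int_0^\infty e^{-s}\operatorname{vol}\{2\varphi\le hs\}\,ds=\frac{p_e(\tau)}\tau\big(1+O(\tau^{-1/2})\big).
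\]
Also $|\vartheta|=O(\tau^{-1/m})$ where $2\varphi\le\sqrt h$. By \eqref{door},
\[
A=-\frac{\kappa_h}{\tau}\Big(M(\tau)+O(\tau^{-1/m+o(1)})\Big).
\]
This error, and the error in the Gram matrix, are small compared with the gap. So the $L^2$-normalized first eigenfunction is $\sum x_j(\tau)\psi_j+o(1)$ in $L^2$. Hence $\mu_\eps-\sum\gamma_j(\tau)\delta_{P_j}\to0$. \qed

\section{Blow-up analysis with an analytic Morse--Smale field}

\subsection{Main theorem}

Let $\TT=\RR/2\pi\mathbb Z$. All tori carry the flat metric.

\begin{theorem}[Analytic counterexamples]\label{ana}\leavevmode
\begin{enumerate}
\item[(i)] On $\TT^2$ let
\[
b=\partial_\theta-\sin x\cos x\,\partial_x,\qquad c=1+\sin x\cos^2x\,(\sin\theta+\sin x\cos\theta),\qquad\LL=\tfrac12\cos^2x .
\]
Let $\nu_\pm$ be the uniform measures on the two repelling cycles $x=\pm\pi/2$. There is a nonconstant continuous periodic function $\gamma:\RR\to(0,1)$ such that
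\[
\mu_\eps-\gamma(\log\eps)\nu_+-(1-\gamma(\log\eps))\nu_-\to0 .
\]
\item[(ii)] For every $m\ge3$ there are a Morse--Smale field $b$ and a positive function $c$ on $\TT^m$, both trigonometric polynomials, with the following property. The field has exactly two repelling cycles $K,K'$. For $z\in K$ and $z'\in K'$,
\[
\liminf_{\eps\to0}\eps\log\frac{u_\eps(z)}{u_\eps(z')}\le-\frac14,\qquad
\limsup_{\eps\to0}\eps\log\frac{u_\eps(z)}{u_\eps(z')}\ge\frac14 .
\]
For every admissible $\LL$ with $\LL(K)=\LL(K')$, the set $\MM$ is the whole segment $[\nu_K,\nu_{K'}]$.
\end{enumerate}
\end{theorem}

Equality of $\LL$ on the repellers is the normalization of \cite{HK}. In (i) too, $\mu_\eps$ fails to converge for every admissible $\LL$ so normalized.

\subsection{Auxiliary propositions}

Let $\NN=\TT^2\times[-\pi/4,\pi/4]$, with coordinates $(\theta,x,y)$ and the Dirichlet condition. We also allow $\NN=\TT^2$, in which case $y=0$ throughout. Let
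\[
b=\partial_\theta+\beta(x)\partial_x+\psi'(y)\partial_y,\qquad\psi=4\sin^2y .
\]
Assume that $|\beta'|\le2$ and that $\beta'=\pm1$ at the zeros of $\beta$. Call the zeros $x_j$ with $\beta'=1$ \emph{bottoms}, and the others \emph{ridges}. Assume that $0$ is a ridge. Adding a constant to $c$ does not change the eigenfunction, so we drop positivity. We assume that $c$ vanishes wherever $\beta$ does, and that
\[
c_0:=c(\theta,x,0)=\Re\big(e^{i\theta}f(x)\big).
\]
Let $(\lambda,u)$ be the first eigenpair of $L_\eps$ on $\NN$.

Choose $\ell(x)\geq0$, vanishing at the bottoms, with $\beta\ell'\asymp\beta^2$. A small multiple $\LL_0$ of $\ell+\psi$ is admissible. By \eqref{E0}, $E_{j,0}$ is $0$ over the bottoms and $1$ over the ridges. Over a bottom, $S_j=\LL_0/2$ and $a_{j,0}=0$ on the cycle. So Theorem \ref{sel} gives $\lambda=O(\eps)$. It also lets us normalize $u$ so that
\begin{equation}\label{bottom}
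u=\alpha_j+O(\sqrt\eps)\quad\text{for }(x-x_j)^2+y^2\le8\eps,\qquad\alpha_j\ge0,\quad\max\alpha_j=1 .
\end{equation}

Between the two ridges adjacent to $x_j$, define
\[
F=\alpha_j\exp\Big(-\int_0^\infty c\circ e^{-sb}\,ds\Big).
\]
This function is $C^2$ there and solves $(b+c)F=0$.

We describe $F$ near the ridge $0$; the other ridges are treated in the same way. Between the two adjacent bottoms, take the coordinate $t=x+O(x^2)\in\RR$ in which $\beta\partial_x=-t\partial_t$. Let $\alpha^\pm$ be the coefficients of the bottoms at $t=\pm\infty$. Regarding $f$ as a function of $t$, put
\[
z^\pm=-\int_0^\infty f(\pm r)\,r^{-i}\,\frac{dr}r .
\]
Extending the integral of $c_0$ to the whole orbit gives $F=e^aF_0$, where
\begin{gather*}
F_0(\theta,t)=\alpha^\pm\exp\Re\big(z^\pm e^{i\theta}|t|^i\big)\qquad(\pm t>0),\\
a=\int_{-\infty}^0c_0\circ e^{-sb}\,ds-\int_0^\infty(c-c_0)\circ e^{-sb}\,ds .
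\end{gather*}
The function $a$ is $C^2$ across the ridge. For the first integral this holds because $c_0$ vanishes at $t=0$. For the second, $\tan y$ contracts like $e^{-8s}$, while the first two derivatives of the flow in $x$ grow at most like $e^{4s}$. We have $ba=-c$ and $a=O(|x|+|y|)$.

Let $X$ be a standard Gaussian variable, and put $F_\eps(\theta,t)=\mathbb E\,F_0(\theta,t+\sqrt\eps X)$. Since $\partial_\theta F_0=t\partial_tF_0$, we have
\begin{equation}\label{OU}
\partial_\theta F_\eps=t\partial_tF_\eps+\eps\partial_t^2F_\eps,\qquad
|\partial_\theta^l\partial_t^kF_\eps|\le C_{k,l}(|t|+\sqrt\eps)^{-k}.
\end{equation}
Away from $t=0$, $F_\eps-F_0=O(\eps)$ in $C^2$. Using a fixed cutoff, replace $F_0$ by $F_\eps$ near each ridge, and call the resulting function $U$. It is bounded. By \eqref{OU} and $t=x+O(x^2)$, it satisfies $(L_\eps-\lambda)U=O(\sqrt\eps)$ on $\NN$.

\begin{prop}\label{approx}
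The function $u$ is bounded on $\NN$, and $u=U+O(\eps^{1/4})$ for $|y|\le\pi/6$.
\end{prop}

\begin{proof}
Let $D_0$ be the sum of $y^2$ and a function of $x$ that equals $(x-x_j)^2$ near the bottoms and is positive elsewhere. Let $D_1(x)$ be half the squared distance to the nearest ridge near the ridges, and positive elsewhere. On $\{D_0\ge8\eps\}$ put
\[
\Phi=e^{M\ell}\,(D_0/\eps)^{1/8}\,(\eps+D_1)^{-1/8},\qquad\text{so that }\eta\le\Phi\le C\eps^{-1/4}.
\]
We claim that $(L_\eps-\lambda)\Phi\ge\eta\Phi$ for large $M$.

Up to $O(\sqrt\eps)$, the quotient $L_\eps\Phi/\Phi$ is $c$ plus the contributions $(b+\eps\Delta)\Phi_i/\Phi_i$ of the three factors $\Phi_i$. For $x$ near a bottom, the second factor contributes at least $(bD_0-4\eps)/(8D_0)\ge1/16$. Near the ridge $0$, the third contributes
\[
\frac18\Big(\frac{\eps-x\beta}{\eps+x^2/2}-\frac98\,\frac{\eps x^2}{(\eps+x^2/2)^2}\Big)\ge\frac18\cdot\frac7{16}.
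\]
Elsewhere these two contributions are at least $-C|\beta|-C\eps$, and $c\ge-C|\beta|$. The first factor contributes $M\beta\ell'+O(\eps)$. This proves the claim.

If $y$ is present, put $\Phi'=e^{(\psi-2)/2\eps}$, which equals $1$ on $\partial\NN$. Then
\begin{equation}\label{side}
(L_\eps-\lambda)\Phi'=\Big(\frac{\psi'^2}{4\eps}+O(1)\Big)\Phi'\ge-Ce^{-1/\eps}\,\mathbf 1_{|y|\le C\sqrt\eps}.
\end{equation}
By \eqref{bottom}, $u-U=O(\sqrt\eps)$ on $\{D_0\le8\eps\}$. On the complement, the maximum principle applies because $\Phi$ is a positive strict supersolution. It gives $|u-U|\le C\sqrt\eps\,\Phi+C\Phi'$. Finally, $\psi\le1$ for $|y|\le\pi/6$.
\end{proof}

Let $\tilde\lambda,\tilde u,\tilde\alpha^\pm,\tilde z^\pm$ be the same objects for the potential $c(-\theta,x,y)$. Put $\hat u(\theta,x,y)=\tilde u(-\theta,x,y)$. This function solves the equation with potential $c$ and with $\partial_\theta$ replaced by $-\partial_\theta$. Let $\phi(x)=\int_0^x\beta$, and let $dn$ be the probability measure proportional to $e^{-\psi/\eps}dy$. For $x\in\RR$ define the flux
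\[
\mathcal J(x)=\sqrt\eps\,e^{-\phi(x)/\eps}\iint(\hat u\,\partial_xu-u\,\partial_x\hat u)\,d\theta\,dn .
\]
The operator $L_\eps-\partial_\theta$ is formally symmetric for the weight $e^{-(\phi+\psi)/\eps}$. We therefore have the exact identity
\begin{equation}\label{flux}
-\sqrt\eps\,\mathcal J'(x)=(\lambda-\tilde\lambda)\,e^{-\phi(x)/\eps}\iint u\hat u\,d\theta\,dn .
\end{equation}

Write $\exp\Re(ze^{i\theta})=\sum_ne_n(z)e^{in\theta}$. Thus $e_n(z)=I_n(|z|)(z/|z|)^n$, where $I_n$ is the modified Bessel function. Define
\[
\Theta(z,z')=\sum_{n\in\mathbb Z}e_n(z)e_n(z')\,\Gamma(1+in)\,\eps^{in}
=\int_0^\infty\!\!\int_0^{2\pi}e^{-s}\exp\Re\big(z(\eps s)^ie^{i\theta}+z'e^{-i\theta}\big)\frac{d\theta}{2\pi}\,ds .
\]
This is a continuous periodic function of $\log\eps$. By Jensen's inequality, $\Theta\ge1$.

\begin{prop}\label{wr}
As $\eps\to0$,
\[
\mathcal J(0)=\sqrt{2\pi}\,\big[\alpha^+\tilde\alpha^-\Theta(z^+,\tilde z^-)-\alpha^-\tilde\alpha^+\Theta(z^-,\tilde z^+)\big]+o(1).
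\]
\end{prop}

\begin{proof}
By \eqref{flux}, $\mathcal J(0)$ differs by $O(\eps)$ from the mean of $\mathcal J$ over $|x|\le\sqrt\eps$.

Let $e=u-\chi(y)U$, where $\chi=1$ for $|y|\le\pi/6$ and $\chi=0$ near $\partial\NN$. For $|y|\le\pi/6$ we have $e=O(\eps^{1/4})$ and $(L_\eps-\lambda)e=O(\sqrt\eps)$. Elsewhere both are bounded, and the mass of $dn$ is exponentially small. Multiply $(L_\eps-\lambda)e$ by $\zeta(x/\sqrt\eps)^2e\,e^{-\phi/\eps}$, where $\zeta$ is a cutoff equal to $1$ on $[-1,1]$, and integrate. The term in $\partial_\theta$ vanishes, and Cauchy--Schwarz gives
\[
\eps\int_{|x|\le\sqrt\eps}|\nabla e|^2\,d\theta\,dx\,dn=O(\eps).
\]
So $e$ and $\sqrt\eps\,\partial_xe$ tend to $0$ in mean square on this strip. In the mean of $\mathcal J$ we may therefore replace $u$ by the blown-up function
\[
G(\theta,\xi)=\mathbb E\,F_0(\theta,\sqrt\eps(\xi+X)),\qquad\xi=x/\sqrt\eps .
\]
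Likewise we replace $\hat u$ by $\hat G$, and $e^{-\phi/\eps}$ by $e^{\xi^2/2}$. By \eqref{OU}, the quantity
\[
e^{\xi^2/2}\int(\hat G\,\partial_\xi G-G\,\partial_\xi\hat G)\,d\theta
\]
is independent of $\xi$. We evaluate it at $\xi=0$. With $F_n^\pm=\alpha^\pm e_n(z^\pm)$, the $n$-th Fourier coefficients of $G$ and $\partial_\xi G$ at $\xi=0$ are
\[
\tfrac12(F_n^++F_n^-)\,\eps^{in/2}\,\mathbb E|X|^{in}
\qquad\text{and}\qquad
\tfrac12(F_n^+-F_n^-)\,\eps^{in/2}\,\mathbb E|X|^{1+in}.
\]
The duplication formula gives $\mathbb E|X|^{in}\,\mathbb E|X|^{1+in}=\sqrt{2/\pi}\,\Gamma(1+in)$. So the quantity equals
\[
\sqrt{2\pi}\sum_n\Gamma(1+in)\,\eps^{in}\,(F_n^+\tilde F_n^--F_n^-\tilde F_n^+),
\]
as claimed.
\end{proof}

\subsection{Proof of the theorem in dimension two}

The fields in both examples are Morse--Smale. Each is the product of a rotation with circle fields having simple zeros, and transversality can be checked factor by factor.

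In (i), subtract $1$ from $c$. We have $\beta=-\sin x\cos x$, $t=\tan x$ and
\[
f=\frac{t^2}{(1+t^2)^2}-\frac{it}{(1+t^2)^{3/2}} .
\]
In terms of Euler's Beta function,
\[
z^\pm=-\tfrac12\,\mathrm B\big(1-\tfrac i2,1+\tfrac i2\big)\pm\tfrac i2\,\mathrm B\big(\tfrac{1-i}2,1+\tfrac i2\big).
\]
Neither Beta value vanishes, so $(z^+)^2\ne(z^-)^2$.

Since $c(-\theta,x)=c(\theta,-x)$, we can take $\tilde u(\theta,x)=u(\theta,-x)$. Then $\tilde\lambda=\lambda$, $\tilde\alpha^\pm=\alpha^\mp$ and $\tilde z^\pm=z^\mp$. By \eqref{flux}, $\mathcal J$ is constant. Both $u$ and $\hat u$ are invariant under $x\mapsto\pi-x$, so $\mathcal J(\pi/2)=0$. Put $\Theta_\pm=\Theta(z^\pm,z^\pm)$. Proposition \ref{wr} now gives
\[
(\alpha^+)^2\Theta_+-(\alpha^-)^2\Theta_-\to0 .
\]
Theorem \ref{sel} then yields (i) with $\gamma=\Theta_-/(\Theta_++\Theta_-)$. Any other admissible $\LL$ with equal values on the two cycles only multiplies the ratio of the weights by a positive constant.

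It remains to see that $\Theta_+/\Theta_-$ is not constant. The ratio of the first to the zeroth Fourier coefficient of $\Theta(z,z)$ is
\[
\Gamma(1+i)\Big(\frac{I_1(|z|)}{I_0(|z|)}\Big)^2\frac{z^2}{|z|^2}.
\]
The function $I_1/I_0=(\log I_0)'$ is strictly increasing, so this ratio determines $z^2$. It therefore differs for $z^+$ and $z^-$. \qed

\subsection{Proof of the theorem in higher dimensions}

First let $m=3$. Take $\beta=1-\cos x-\sin x$. It has one ridge, $0$, and one bottom, $\pi/2$, and $t=2/(\cot\frac x2-1)$. We have
\[
\phi(2\pi)=2\pi,\qquad\phi(\pi/2)=-\Lambda,\qquad\Lambda=2-\frac\pi2<\frac12 .
\]
For a complex trigonometric polynomial $p=p_1+ip_2$, put
\[
c=\beta(x)\big(p_1(x)\cos\theta-p_2(x)\sin\theta\cos y\big),
\]
so that $f=\beta p$. With $x^+=\pi/2$ and $x^-=-3\pi/2$, the relation $dt/t=-dx/\beta$ gives
\[
z^\pm=\int_0^{x^\pm}p\,|t|^{-i}dx,\qquad\overline{\tilde z^\pm}=\int_0^{x^\pm}p\,|t|^{i}dx .
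\]
The four functions $|t|^{\pm i}\mathbf 1_{t>0}$ and $|t|^{\pm i}\mathbf 1_{t<0}$ are linearly independent in $L^2(\TT)$, and trigonometric polynomials are dense. So we can choose $p$ with
\[
z^+=z^-=\tilde z^+=1,\qquad\tilde z^-=-1 .
\]

On $\TT^3$ the repelling cycles are $K=\{x=\pi/2,\,y=0\}$ and $K'=\{x=\pi/2,\,y=\pi\}$. Since $c(\theta,x,y+\pi)=c(-\theta,x,y)$, the numbers $\lambda$ and $\tilde\lambda$ are the first Dirichlet eigenvalues of $L_\eps$ on $|y|\le\pi/4$ and on $|y-\pi|\le\pi/4$. In particular $\lambda_\eps<\min(\lambda,\tilde\lambda)$.

There is only one bottom, so all the coefficients $\alpha$ equal $1$. Integrate \eqref{flux} over $[0,2\pi]$, using $\mathcal J(2\pi)=e^{-2\pi/\eps}\mathcal J(0)$. Proposition \ref{approx} and Laplace's method give
\[
\sqrt\eps\,(1-e^{-2\pi/\eps})\,\mathcal J(0)=(\lambda-\tilde\lambda)\,2\pi\sqrt{2\pi\eps}\;e^{\Lambda/\eps}\,(1+o(1)).
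\]
By Proposition \ref{wr},
\[
\lambda-\tilde\lambda=e^{-\Lambda/\eps}\big(\Xi(\log\eps)+o(1)\big),\qquad
\Xi(s)=-\frac1\pi\sum_{n\text{ odd}}I_n(1)^2\,\Gamma(1+in)\,e^{ins}.
\]
The real function $\Xi$ is not identically zero, and $\Xi(s+\pi)=-\Xi(s)$.

Choose $s$ with $\Xi(s)>0$, and let $\eps\to0$ with $\log\eps\in s+2\pi\mathbb Z$. Then $\lambda-\lambda_\eps\ge\eta e^{-\Lambda/\eps}$. Normalize $\max u_\eps=1$. Inequality \eqref{side} also holds with $\lambda_\eps$ in place of $\lambda$, and $u\ge\eta$ for $|y|\le\pi/6$. So for large $C$ the function
\[
\Phi'+Ce^{(\Lambda-1)/\eps}u
\]
is a supersolution of $L_\eps-\lambda_\eps$ on $\NN$. It equals $1$ on $\partial\NN$, and the maximum principle holds since $\lambda_\eps<\lambda$. Hence
\[
u_\eps\le Ce^{-1/(2\eps)}\quad\text{on }K .
\]

Now apply Theorem \ref{sel} on $\TT^3$ with the weight $\LL_0$, scaled so that $0\le\LL_0\le1/2$. By \eqref{E0}, only $K$ and $K'$ can be selected. Since $\max e^{-\LL_0/2\eps}u_\eps\ge e^{-1/(4\eps)}$, we have $u_\eps\ge\eta e^{-1/(4\eps)}$ on all of one of these two cycles. That cycle must be $K'$. Therefore
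\[
u_\eps(z)/u_\eps(z')\le Ce^{-1/(4\eps)}\qquad(z\in K,\ z'\in K').
\]
Along $\log\eps\in s+\pi+2\pi\mathbb Z$, the same argument applies with $K$ and $K'$ exchanged.

If $\LL$ is admissible and $\LL(K)=\LL(K')$, Theorem \ref{sel} gives $\mu_\eps\to\nu_{K'}$ along the first sequence and $\mu_\eps\to\nu_K$ along the second. Since $\MM$ is connected and lies in the segment, it is the whole segment.

For $m>3$, add $\sum_{k\le m-3}\sin y_k\,\partial_{y_k}$ to $b$ and leave $c$ unchanged. The eigenfunction does not depend on the new variables, and by \eqref{E0} only $K\times\{0\}$ and $K'\times\{0\}$ can be selected. Finally, add a constant to make $c$ positive. \qed

\section{Final remarks}\label{final}

\textbf{1.} We do not know whether $\mu_\eps$ always converges when $g$ and $c$ are analytic and $b$ is zero or an analytic Morse gradient. Theorems \ref{gen} and \ref{cont} use flat functions, and Theorem \ref{ana} uses periodic orbits.

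\textbf{2.} The examples of Theorem \ref{cont} have no analytic counterpart with isometric wells. Suppose that $b=0$, that $g$ and $c$ are analytic, and that their germs at two wells are isometric. The local isometry extends to an isometry of the universal cover \cite[Ch.~VI, \S6]{KN}, which preserves $c$ by analyticity. It therefore preserves the lift of $e^{-tL_\eps}1$, the unique bounded solution of its Cauchy problem. Letting $t\to\infty$ shows that it preserves the lift of $u_\eps$. The two wells thus have equal weights in every limit measure. In particular, if all the selected wells have isometric germs, then $\mu_\eps$ converges to the uniform measure on them.

\begin{thebibliography}{99}
\bibitem{AIPS} N. Anantharaman, R. Iturriaga, P. Padilla, H. S\'anchez-Morgado, Physical solutions of the Hamilton--Jacobi equation, Discrete Contin. Dyn. Syst. Ser. B 5 (2005).
\bibitem{BG} N. Berglund, B. Gentz, On the noise-induced passage through an unstable periodic orbit II: General case, arXiv:1208.2557.
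\bibitem{Day} M. V. Day, Cycling and skewing of exit measures for planar systems, Stochastics Stochastics Rep. 48 (1994).
\bibitem{ER} A. van Enter, W. Ruszel, Chaotic temperature dependence at zero temperature, J. Stat. Phys. 127 (2007).
\bibitem{GST} L. Gayral, M. Sablik, S. Taati, Characterisation of the set of ground states of uniformly chaotic finite-range lattice models, arXiv:2302.07326.
\bibitem{HS} B. Helffer, J. Sj\"ostrand, Multiple wells in the semi-classical limit I, Comm. Partial Differential Equations 9 (1984), 337--408.
\bibitem{HK} D. Holcman, I. Kupka, Singular perturbation for the first eigenfunction and blow up analysis, arXiv:math-ph/0412088.
\bibitem{HK2} D. Holcman, I. Kupka, Concentration of the first eigenfunction for a second order elliptic operator, arXiv:math-ph/0506059.
\bibitem{JMS} G. Jona-Lasinio, F. Martinelli, E. Scoppola, New approach to the semiclassical limit of quantum mechanics I, Comm. Math. Phys. 80 (1981).
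\bibitem{Kifer} Y. Kifer, Principal eigenvalues, topological pressure, and stochastic stability of equilibrium states, Israel J. Math. 70 (1990), 1--47.
\bibitem{KN} S. Kobayashi, K. Nomizu, Foundations of Differential Geometry I, Interscience, 1963.
\bibitem{LLZ} S. Liu, Y. Lou, M. Zhou, Principal eigenvalue for some elliptic operators with large drift: Neumann boundary conditions, arXiv:2405.09031.
\bibitem{LTY} Z. Liu, H. V. Tran, Y. Yu, Nonexistence of vanishing-viscosity limits for mechanical Hamiltonian ergodic problems, preprint, 2026 (quoted as described in \cite{MNT}).
\bibitem{Meyer} K. R. Meyer, Energy functions for Morse Smale systems, Amer. J. Math. 90 (1968), 1031--1040.
\bibitem{MNT} H. Mitake, P. Ni, H. V. Tran, Vanishing discount and viscosity selection problems for mechanical Hamilton--Jacobi equations, arXiv:2609.24009.
\bibitem{Si1} B. Simon, Semiclassical analysis of low lying eigenvalues I, Ann. Inst. H. Poincar\'e Sect. A 38 (1983), 295--307.
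\bibitem{Si4} B. Simon, Semiclassical analysis of low lying eigenvalues IV. The flea on the elephant, J. Funct. Anal. 63 (1985), 123--136.
\end{thebibliography}
\end{document}
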